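# The critical observation time in the inverse source problem for time-fractional diffusion without boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of $f$ in $\partial_t^\alpha y+Ay=\rho(t)f(x)$ from local data when the boundary values of $y$ are unknown. Li, Liu and Yamamoto proved uniqueness in one dimension for $0<\alpha<1$, $\rho\in H^1$ and $\rho(0)\neq0$. To every temporal factor $\rho$ we attach an explicit time $T_*(\rho)$. For observation times $T>T_*(\rho)$, uniqueness holds in every dimension and for all $0<\alpha<2$, from local Cauchy data or from values on any set of Hausdorff dimension greater than $d-1$. For $T<T_*(\rho)$, uniqueness fails, already in the original one-dimensional problem.

## 1. Introduction

Consider
$$\partial_t^\alpha y+Ay=\rho(t)f(x),\qquad x\in\Omega,\quad t<T,\tag{1}$$
with zero initial data. The factor $\rho$ is known, $f$ is unknown, and no boundary condition is imposed.

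### 1.1 Previous results

Li, Liu and Yamamoto [1] treat $\Omega=(0,1)$, $A=-\partial_x^2+p$ with $p\in L^\infty$, and $0<\alpha<1$. They show that Cauchy data at an interior point determine $f$ if $\rho\in H^1(0,T)$ and $\rho(0)\ne0$. Extending [2], they also prove unique continuation for weak solutions with unknown initial value. They leave boundary points and higher dimensions open. I know of no later result without boundary conditions that relaxes their hypothesis on $\rho$.

More is known under homogeneous boundary conditions on all of $\partial\Omega$. Jiang, Li, Liu and Yamamoto [3] prove uniqueness from open sets when $\rho\in C^1$ and $\rho(0)\neq0$. Kian, Liu and Yamamoto [4] remove the nonvanishing assumption, and Liu and Yamamoto [5] allow singular $\rho$. For the heat equation with $\rho(0)\neq0$, Li, Li and Zhou [6] obtain stability from sets of low Hausdorff dimension.

For the homogeneous equation with smooth, possibly time-dependent coefficients, Lin and Nakamura give unique continuation of strong solutions from open sets in any dimension. They assume zero initial data in [7] and drop this assumption in [8]; see also §6.3. We do not use these results.

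### 1.2 Setting

Throughout, $0<\alpha<2$, $\beta=\alpha/2$ and $0<T<\infty$. The set $\Omega\subset\mathbb R^d$ is open and connected, and
$$Av=-\operatorname{div}(a\nabla v)+b\cdot\nabla v+pv.$$
The coefficients are real and independent of $t$. The matrix $a$ is symmetric and positive definite, $a$ and $b$ are locally Lipschitz, and $p\in L^\infty_{\rm loc}$.

A distribution in $t$ is *causal* if it is supported in $t\ge0$. On causal distributions, $\partial_t^\gamma$ is convolution with $t_+^{-\gamma-1}/\Gamma(-\gamma)$. It has Laplace symbol $s^\gamma$, and it preserves vanishing on any interval $(-\infty,t_1)$. We write $J^\gamma=\partial_t^{-\gamma}$.

Let $\rho$ be any causal distribution on $\mathbb R$ and let $f\in L^2_{\rm loc}(\Omega)$. A *solution* is a causal $H^1_{\rm loc}(\Omega)$-valued distribution $y$ on $(-\infty,T)$ satisfying (1). This includes the class $J^\alpha L^2(0,T;H^1)$ used in [1].

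We consider two kinds of vanishing data.

**(I)** *$y$ vanishes on a Borel set $E\subset\Omega$ with $\dim_HE>d-1$.* That is, for each test function $\phi(t)$, the precise representative of $\langle y,\phi\rangle$ vanishes $\mathcal H^{d-1}$-a.e. on $E$.

**(C)** *$y$ has zero Cauchy data on a piece $\Sigma$ of a Lipschitz hypersurface in $\Omega$ or in $\partial\Omega$.* We use the weak formulation. The surface $\Sigma$ divides a connected open set $U$ into nonempty open parts $U^\pm$ with $U^+\subset\Omega$. The coefficients extend from $U^+$ to $U$ with the properties above, and the zero extensions of $y|_{U^+}$ and $f|_{U^+}$ solve (1) in $U$.

In the setting of [1], (C) says that $y(x_0,\cdot)=y_x(x_0,\cdot)=0$ as distributions. Since $J^\alpha$ is injective, this is the hypothesis of [1], except that $x_0$ may now be an endpoint.

### 1.3 The critical time

Write $\hat v(s)=\int e^{-st}v(t)\,dt$. For a finite positive measure $\nu$ on $\mathbb R$, put
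$$L(\tau,\xi)=\log^+\frac{|\tau|}{2+2|\tau-\xi|},\qquad P_\nu(\tau)=\int L(\tau,\xi)\,d\nu(\xi).$$

A set $X\subset\mathbb R$ is *thin* if, for some such $\nu$, we have $P_\nu(\tau)\ge1$ at all $\tau\in X$ with $|\tau|$ large. A compactly supported distribution $v$ is *almost Gevrey* if, for some $\ell>0$, the set
$$\{\tau:\ |\hat v(i\tau)|>e^{-\ell|\tau|^\beta}\}$$
is thin. Replacing "thin" by "bounded" gives the usual Gevrey class of order $2/\alpha$.

Let $\mathcal C$ consist of those $\chi\in C_c^\infty(\mathbb R)$ for which $\|\chi^{(n)}\|_\infty\le C^{n+1}(n!)^{1/\kappa}$ for some $\kappa\in(\beta,1)$. This is an algebra, and it contains cutoff functions. Define
$$T_*(\rho)=\sup\{t\ge0:\ \chi\rho\text{ is almost Gevrey for all }\chi\in\mathcal C\text{ supported in }(-\infty,t)\}.$$
Thus $T_*(\rho)\in[0,\infty]$. Whether $T_*(\rho)<T$ depends only on $\rho|_{(-\infty,T)}$.

### 1.4 New results

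**Theorem 1.**

(a) *If $T>T_*(\rho)$ and a solution of (1) satisfies (I) or (C), then $f=0$ and $y=0$.*

(b) *Let $T<T_*(\rho)$, let $\Omega$ be bounded, and let $A=-\Delta+p(x_1)$ with $p$ bounded. For every small $\varepsilon>0$ there are a real Lipschitz function $f\not\equiv0$ on $\Omega$ and a solution of (1) that vanishes wherever $x_1<\sup_\Omega x_1-\varepsilon$. If $\rho\in L^2_{\rm loc}$, this solution lies in $L^2(0,T;H^2(\Omega))\cap J^\alpha L^2(0,T;H^1(\Omega))$.*

Both parts apply to the problem of [1], for every $p$ and every $x_0\in[0,1]$ (reflect if $x_0=1$). Hence **the Cauchy data at $x_0$ determine $f$ for every $T>0$ if and only if $T_*(\rho)=0$.**

The next result computes $T_*$ in several cases.

**Proposition 2.**

(i) *Let $\rho_1$ be a compactly supported causal distribution equal to $\rho$ near $0$. If*
$$\limsup_{s\to+\infty}s^{-\beta}\log|\hat\rho_1(s)|\ge0,$$
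*then $T_*(\rho)=0$. This applies if $\rho(t)\sim ct^\lambda$ as $t\downarrow0$ with $c\ne0$ and $\lambda>-1$, and so under the hypothesis of [1].*

(ii) *Let $\rho(t)=\exp(-t^{-q})$ for $t>0$. Then $T_*=0$ if $0<q<\alpha/(2-\alpha)$, and $T_*=\infty$ if $q\ge\alpha/(2-\alpha)$. In the second case, $T_*(\rho+\mathbf 1_{t>t_1})=t_1$ for every $t_1>0$.*

(iii) *Let $\rho=\chi_0(t)\sum_{n\ge1}n^{-2}\cos(\tau_nt)$, where $0\le\chi_0\in\mathcal C$, $\min\operatorname{supp}\chi_0=0$, $\tau_1\ge2$ and $\tau_{n+1}\ge2\tau_n$. Then $T_*=0$ if $\sum1/\log\tau_n=\infty$, and $T_*=\infty$ otherwise.*

By (iii), the frequencies $2^n$ give uniqueness at once, while the frequencies $2^{n^2}$ never give it. So the thin sets cannot be omitted from the criterion.

We also extend the second theorem of [1].

**Corollary 3.** *Let $0<\alpha\le1$, $u_0\in L^2_{\rm loc}(\Omega)$ and $u\in L^1(0,T;H^1_{\rm loc}(\Omega))$. Suppose that $\partial_t^\alpha(u-u_0)+Au=0$, with $u$ and $u-u_0$ extended by zero to $t<0$. If $u$ satisfies (I) or (C), with $u_0$ in place of $f$, then $u=0$ and $u_0=0$.*

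The bound $\dim_HE>d-1$ and the restriction $\alpha\le1$ in Corollary 3 are both sharp (§6.3). We make no claim at the endpoint $T=T_*$, and we prove (b) only for the operators stated there.

**Credit for ideas.** Taking Laplace transforms with parameter $s^{\alpha/2}$ on a finite time interval follows [1, 2]. The Gaussian transform in §4.2 is Robbiano's [10], and §4.3 adapts the elliptic continuation of Landis and Oleinik [11]. We use the propagation of smallness theorem of Logunov and Malinnikova [9]. Thin sets are a variant of the minimally thin exceptional sets of Phragmén–Lindelöf theory, which go back to Ahlfors and Heins [12] and to Lelong-Ferrand. Gevrey solvability of the sideways heat equation is classical (Holmgren, Tychonoff).

**Laplace transforms.** We use the following standard facts, also for Hilbert-space values. A tempered distribution supported in $[t_1,\infty)$ satisfies
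$$\|\hat v(s)\|\le C|s|^Ne^{-t_1\operatorname{Re}s}\qquad(\operatorname{Re}s\ge1).\tag{2}$$
Conversely, a holomorphic function with this bound in some right half-plane is the transform of a distribution supported in $[t_1,\infty)$. If $v$ is causal and compactly supported, then $|\hat v(s)|\le C(1+|s|)^N$ for $\operatorname{Re}s\ge0$.

## 2. A division lemma

In this section $g$ is continuous on $[0,\infty)$, with $|g(\sigma)|\le Ce^{k_0\sigma}$ for some $k_0\geq 0$.

**Lemma 4.** *Suppose $g\not\equiv0$, and let $\sigma_g=\min\operatorname{supp}g$. There are points $s_j\in\mathbb C\setminus\{0\}$ with $\sum|s_j|^{-\beta}<\infty$ such that, as $|s|\to\infty$ in $\operatorname{Re}s\ge0$,*
$$-\log|\hat g(s^\beta)|\le(\sigma_g+o(1))|s|^\beta+C\sum_{|s-s_j|\le|s|/10}\log\frac{|s|}{|s-s_j|}.\tag{3}$$

*Proof.* Put $k_1=k_0+1$. The function $G(z)=e^{\sigma_gz}\hat g(z+k_1)$ is bounded in $\operatorname{Re}z>0$ and holomorphic across the imaginary axis. Its canonical factorization [14, Ch. II] gives
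$$\log|G(z)|=-\lambda\operatorname{Re}z+\frac1\pi\int\frac{\operatorname{Re}z}{|z-i\xi|^2}\log|G(i\xi)|\,d\xi-\sum_j\log\Big|\frac{z+\bar z_j}{z-z_j}\Big|.$$
Here $\lambda\ge0$, the function $\log|G(i\xi)|/(1+\xi^2)$ is integrable, and $\sum\operatorname{Re}z_j/(1+|z_j|^2)<\infty$. Since $e^{\lambda z}G$ is bounded, $g$ is supported in $[\sigma_g+\lambda,\infty)$. Hence $\lambda=0$.

Take $z=s^\beta-k_1$. For large $|s|$ it lies in a fixed sector $|\arg z|\le\omega<\pi/2$. There the Poisson integral is $o(|z|)$ by dominated convergence.

Fix a small $\epsilon>0$. If $|z-z_j|>\epsilon|z|$, then
$$\log\Big|\frac{z+\bar z_j}{z-z_j}\Big|\le\frac{2\operatorname{Re}z\operatorname{Re}z_j}{|z-z_j|^2}\le C|z|\frac{\operatorname{Re}z_j}{|z|^2+|z_j|^2}.$$
These terms also sum to $o(|z|)$.

The remaining zeros lie in a fixed set $\{|z|\ge1,\ |\arg z|\le\omega'\}$ with $\omega'<\pi/2$. For all zeros in this set define $s_j=(z_j+k_1)^{1/\beta}$. The Blaschke condition gives $\sum|s_j|^{-\beta}<\infty$. If $\epsilon$ is small and $|z-z_j|\le\epsilon|z|$, then
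$$\frac{|s-s_j|}{|s|}\le C\frac{|z-z_j|}{|z|}\le\frac1{10}.$$
The corresponding term is therefore at most $\log(3|z|/|z-z_j|)\le C\log(|s|/|s-s_j|)$. This proves (3). ∎

**Lemma 5.** *Let $T_*(\rho)<T_0<T_1$, and let $\rho_1$ be compactly supported and equal to $\rho$ on $(-\infty,T_1)$. Suppose that $c_0>0$ and that, in some right half-plane,*
$$|\hat g(s^\beta)\hat\rho_1(s)|\le C|s|^N\big(e^{-c_0|s|^\beta}+e^{-T_1\operatorname{Re}s}\big).\tag{4}$$
*Then $g=0$ on $[0,\sigma_0]$, where $\sigma_0=c_0(1-T_0/T_1)$.*

*Proof.* Suppose not, and write $\sigma_0-\sigma_g=3\ell>0$. We show that $\chi\rho$ is almost Gevrey for every $\chi\in\mathcal C$ supported in $(-\infty,T_0)$. This contradicts $T_*<T_0$.

Repeated integration by parts gives, for some $\kappa\in(\beta,1)$,
$$|\hat\chi(-\gamma+i\xi)|\le Ce^{T_0\gamma-c|\xi|^\kappa}\qquad(\gamma\ge0).\tag{5}$$
Fix $\theta\in(\beta/\kappa,1)$. With the points of Lemma 4, define the finite measure
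$$\nu=\sum_j|s_j|^{-\beta}\delta_{\operatorname{Im}s_j}.$$
For large $|\tau|$, put $\gamma=c_0|\tau|^\beta/T_1$ and consider $s_*=\gamma+i\eta$ with $|\eta-\tau|\le|\tau|^\theta$.

We average (3) over the circle $|s-s_*|=1$, on which $|s|=(1+o(1))|\tau|$. Only points with $|s_j-i\tau|\le|\tau|/8$ contribute. Each of them contributes at most the positive quantity $\log(2|\tau|/|s-s_j|)$, whose mean is
$$m_j=\log\frac{2|\tau|}{\max(1,|s_*-s_j|)}.$$
Put $D=|\tau-\operatorname{Im}s_j|$ and $L_j=L(\tau,\operatorname{Im}s_j)$. Then $L_j\ge\log3$, and there are two cases.

- If $D\le4|\tau|^\theta$, then $L_j\ge\frac{1-\theta}2\log|\tau|$, while $m_j\le\log(2|\tau|)$.
- If $D>4|\tau|^\theta$, then $|s_*-s_j|\ge D/2$, so $m_j\le L_j+\log16$.

In both cases $m_j\le CL_j\le C'|\tau|^\beta|s_j|^{-\beta}L_j$.

On the circle, the right side of (4) is at most $\exp(-(c_0-o(1))|\tau|^\beta)$. Subharmonicity of $\log|\hat\rho_1|$ now gives, uniformly in $\eta$,
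$$\log|\hat\rho_1(s_*)|\le\big(-c_0+\sigma_g+C_1P_\nu(\tau)+o(1)\big)|\tau|^\beta.$$
The set $X=\{C_1P_\nu\ge\ell\}$ is thin. For $\tau\notin X$ we obtain
$$e^{T_0\gamma}|\hat\rho_1(\gamma+i\eta)|\le e^{-(2\ell-o(1))|\tau|^\beta}\qquad(|\eta-\tau|\le|\tau|^\theta).\tag{6}$$

Since $\chi\rho=\chi\rho_1$,
$$\widehat{\chi\rho}(i\tau)=\frac1{2\pi}\int\hat\chi(-\gamma+i(\tau-\eta))\,\hat\rho_1(\gamma+i\eta)\,d\eta.$$
By (5) and (6), the range $|\eta-\tau|\le|\tau|^\theta$ contributes at most $e^{-(2\ell-o(1))|\tau|^\beta}$. By (5) and (2), the rest contributes $O(e^{-c'|\tau|^{\theta\kappa}})$, because $\theta\kappa>\beta$. Thus $|\widehat{\chi\rho}(i\tau)|\le e^{-\ell|\tau|^\beta}$ for all $\tau\notin X$ with $|\tau|$ large. ∎

## 3. Propagation of smallness

Let $\mu$ be a finite positive measure on $\mathbb R^d$ and let $x_0\in\Omega$. Call $(\mu,x_0)$ *admissible* if, for some $\delta>d-1$,
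$$\mu(B(x,r))\le Cr^\delta\ \text{ for all }x,r,\qquad\limsup_{r\to0}r^{-\delta}\mu(B(x_0,r))>0.\tag{7}$$
Write $B_r=B(x_0,r)$ and $Q_r=B_r\times(-r,r)$.

The first condition gives $\sup_{x'}\int|x-x'|^{1-d}d\mu(x)<\infty$. For $v\in C_c^\infty$ we have $|v(x)|\le C\int|\nabla v(x')||x-x'|^{1-d}dx'$. Hence there is a bounded trace map $H^1(B_r)\to L^1(B_r,\mu)$.

The trace agrees with the precise representative. Indeed, ball averages converge in $H^1_{\rm loc}$ and $\mathcal H^{d-1}$-a.e., and $\mu$ vanishes on $\mathcal H^{d-1}$-null sets.

We use the following result.

**Theorem** (Logunov–Malinnikova [9, Proposition 4.1]). *Let $\mathcal A$ be a real symmetric, uniformly elliptic Lipschitz matrix on a bounded domain $D\subset\mathbb R^n$. Let $m>0$ and $\delta'>n-1$. There are $C>0$ and $\vartheta\in(0,1)$ with the following property. Suppose $Q$ is a cube of side $l$ with $10n^2Q\subset D$, and $S\subset\frac1{20n}Q$ has $\delta'$-dimensional Hausdorff content at least $ml^{\delta'}$. Then every solution of $\operatorname{div}(\mathcal A\nabla u)=0$ in $D$ satisfies*
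$$\sup_Q|u|\le C\big(\sup_S|u|\big)^\vartheta\big(\sup_{10n^2Q}|u|\big)^{1-\vartheta}.$$

**Lemma 6.** *Let $(\mu,x_0)$ be admissible and $B_R\Subset\Omega$. There are $M>1$, $\vartheta\in(0,1)$ and arbitrarily small radii $r$ such that every $H^1_{\rm loc}$ solution of $(-\partial_z^2+A)V=0$ in $Q_R$ satisfies*
$$\sup_{Q_r}|V|\le C_r\Big(\int_{Q_r}|V|\,d\mu\,dz\Big)^\vartheta\|V\|_{L^2(Q_{Mr})}^{1-\vartheta}.\tag{8}$$
*The numbers $M$ and $\vartheta$ do not depend on $r$.*

*Proof.* On a small ball around $x_0$, the solution of $Av_0=0$ with boundary value $1$ exists and is positive. It is locally $C^1$ by $W^{2,q}$ regularity. Add a further variable $z'$ and set
$$\mathcal A_0=\begin{pmatrix}a&0&-z'b\\0&1&0\\-z'b^{\mathsf T}&0&1\end{pmatrix}.$$
Near $(x_0,0,0)$ this matrix is Lipschitz and uniformly elliptic. On functions independent of $z'$,
$$-\operatorname{div}(\mathcal A_0\nabla\,\cdot\,)+p=-\partial_z^2+A.$$
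Consequently $\operatorname{div}(v_0^2\mathcal A_0\nabla(V/v_0))=0$ in a fixed neighbourhood of $(x_0,0,0)$ in $\mathbb R^n$, where $n=d+2$.

Choose radii $r\to0$ with $\mu(B_r)\ge cr^\delta$, and put $\tilde\mu=\mu\otimes dz\otimes dz'$. Let $S$ be the subset of $Q_r\times(-r,r)$ where $|V|$ is at most twice its $\tilde\mu$-mean over that set. Chebyshev's inequality gives $\tilde\mu(S)\ge2cr^{\delta+2}$. By (7), the $(\delta+2)$-dimensional content of $S$ is at least $c'r^{\delta+2}$, with $c'$ independent of $r$.

Since $\delta+2>n-1$, the cited theorem applies to the real and imaginary parts of $V/v_0$, on the cube of side $40nr$ centred at $(x_0,0,0)$. The interior $L^2$–$L^\infty$ estimate then gives (8), with $M=M(d)$. ∎

## 4. Proof of Theorem 1(a)

Assume $T>T_*(\rho)$. We first prove a local statement.

**Claim.** *If $(\mu,x_0)$ is admissible and $y$ has zero trace with respect to $\mu$, then $f$ and $y$ vanish in a neighbourhood of $x_0$, for all $t<T$.*

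### 4.1 A local decomposition

Choose $B=B_{4R}\Subset\Omega$, and let $A_D$ be the Dirichlet realization of $A$ in $B$. The equation $w''+A_Dw=0$ generates a group on $H^1_0(B)\times L^2(B)$, since its generator is a bounded perturbation of a skew-adjoint operator.

For $h\in L^2(B)$, the solution with $w(0)=0$ and $w'(0)=h$ is odd and satisfies $\|w(\sigma)\|_{H^1}\le Ce^{k_0|\sigma|}\|h\|_{L^2}$. Moreover,
$$\mathcal R(k)h:=(k^2+A_D)^{-1}h=\int_0^\infty e^{-k\sigma}w(\sigma)\,d\sigma\qquad(\operatorname{Re}k>k_0).\tag{9}$$

There is $c_0>0$ such that, for $|\arg k|\le\pi\beta/2$ and $|k|$ large,
$$\begin{aligned}\|\mathcal R(k)h\|_{H^1(B)}&\le C\|h\|_{L^2},\\ \|\mathcal R(k)h\|_{H^1(B_R)}&\le Ce^{-c_0|k|}\|h\|_{L^2}\quad\text{if }h=0\text{ on }B_{2R}.\end{aligned}\tag{10}$$
To prove the second bound, put $v=\mathcal R(k)h$ and $m=\exp(\epsilon|k|(2R-|x-x_0|)_+)$. Test the equation with $m^2\bar v$, multiply by $\bar k/|k|$, and take real parts. Since $\cos(\arg k)\ge\cos(\pi\beta/2)>0$, we get, in $L^2(B)$ norms,
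$$|k|^2\|mv\|^2+\|m\nabla v\|^2\le C\|mv\|\big(\|mh\|+(\epsilon|k|+1)\|m\nabla v\|+\|mv\|\big).$$
For small $\epsilon$ and large $|k|$, the last two terms are absorbed. As $mh=h$ and $m\ge e^{\epsilon R|k|}$ on $B_R$, the second bound follows. Taking $\epsilon=0$ gives the first.

Fix $T_1\in(0,T)$. Choose a smooth $\zeta(t)$ equal to $1$ on $(-\infty,T_1]$ and supported in $(-\infty,T)$. Choose $\psi\in C_c^\infty(B)$ equal to $1$ on $B_{3R}$. Put
$$\rho_1=\zeta\rho,\qquad Y=\widehat{\zeta y},\qquad F=\partial_t^\alpha(\zeta y)-\zeta\partial_t^\alpha y.$$
Then $F$ is a tempered $H^1(B)$-valued distribution supported in $[T_1,\infty)$, and
$$(s^\alpha+A)(\psi Y)=\hat\rho_1\psi f+[A,\psi]Y+\psi\hat F.$$
Hence, in $B_R$ and for $\operatorname{Re}s\ge\gamma_0$ with $\gamma_0$ large,
$$Y=\hat\rho_1\,\mathcal R(s^\beta)(\psi f)+H+Z,\tag{11}$$
where $H=\mathcal R(s^\beta)[A,\psi]Y$ and $Z=\mathcal R(s^\beta)(\psi\hat F)$. Both are holomorphic in $s$, and $(s^\alpha+A)H=0$ in $B_R$. By (2) and (10),
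$$\|H\|_{H^1(B_R)}\le C|s|^Ne^{-c_0|s|^\beta},\qquad\|Z\|_{H^1(B_R)}\le C|s|^Ne^{-T_1\operatorname{Re}s}.\tag{12}$$
The constant $c_0$ does not depend on $T_1$.

### 4.2 The source vanishes near $x_0$

Choose $T_*<T_0<T_1<T$. Let $w$ be the wave in (9) with $h=\psi f$. For $\phi\in L^\infty(\mu)$, set
$$g(\sigma)=\int_{B_R}\phi\,w(\sigma)\,d\mu.$$
The trace of $Y$ is zero, so (9), (11) and (12) give (4). Lemma 5 applies, with $\sigma_0$ independent of $\phi$. Since $w$ is odd, its trace on $B_R$ vanishes for $|\sigma|\le\sigma_0$.

For $|\sigma_1|\le\sigma_0/2$ and $\lambda\ge1$, define
$$V_\lambda(x,z)=\sqrt{\lambda/\pi}\int_{\mathbb R}e^{-\lambda(\sigma-\sigma_1-iz)^2}w(x,\sigma)\,d\sigma.$$
Integration by parts gives $(-\partial_z^2+A)V_\lambda=0$. The exponential has modulus $e^{\lambda z^2-\lambda(\sigma-\sigma_1)^2}$, and only the range $|\sigma-\sigma_1|\ge\sigma_0/2$ contributes to the trace. Therefore
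$$\|V_\lambda\|_{L^2(Q_{Mr})}\le Ce^{\lambda M^2r^2},\qquad\int_{Q_r}|V_\lambda|\,d\mu\,dz\le Ce^{\lambda r^2-\lambda\sigma_0^2/8}.$$

Choose $r$ in Lemma 6 with $M^2r^2<\vartheta\sigma_0^2/8$. Then $V_\lambda\to0$ uniformly on $Q_r$ as $\lambda\to\infty$. On the other hand, $V_\lambda(\cdot,0)\to w(\sigma_1)$ in $L^2$. Thus $w=0$ on $B_r\times[-\sigma_0/2,\sigma_0/2]$, and $f=w'(0)=0$ on $B_r$.

### 4.3 The solution vanishes near $x_0$

Shrink $R$ so that $f=0$ on $B_{4R}$, and repeat §4.1 with an arbitrary $T_1<T$. Now $Y=H+Z$ in $B_R$. Let $y_1$ be the inverse Laplace transform of $H$. By (12), $y_1$ is smooth in $t$, is causal, and equals $y$ for $t<T_1$.

Fix $t<T_1$ and put $R'=\min(R,c_0/2)$. On $Q_{R'}$ define
$$V(x,z)=\frac1{2\pi i}\int_{\operatorname{Re}s=\gamma_0}e^{st}\cos(zs^\beta)H(x,s)\,ds=\sum_{j\ge0}\frac{(-1)^jz^{2j}}{(2j)!}\,\partial_t^{j\alpha}y_1(x,t).$$
By (12), the integral and the series converge in $H^1(B_R)$, together with their $z$-derivatives.

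The integral shows that $(-\partial_z^2+A)V=0$. The series shows that $V$ has zero trace, because the trace of $y_1$ vanishes on $(-\infty,T_1)$ and $\partial_t^{j\alpha}$ preserves this property. By Lemma 6, $y(\cdot,t)=V(\cdot,0)=0$ on a ball $B_r$. Its radius does not depend on $t$ or $T_1$. This proves the Claim.

### 4.4 Conclusion

Assume (I), and choose $d-1<\delta<\dim_HE$. By [13, Corollary 4.12 and Proposition 5.1], $E$ contains a compact set $K$ with $0<\mathcal H^\delta(K)<\infty$ such that $\mu=\mathcal H^\delta|_K$ satisfies (7) at $\mu$-almost every $x_0$.

Let $\mathcal O$ be the largest open subset of $\Omega$ on which $f$ vanishes and $y$ vanishes for all $t<T$. By the Claim, $\mathcal O$ is nonempty.

If $\mathcal O\ne\Omega$, connectedness gives a ball $B'\subset\mathcal O$ with $B'\Subset\Omega$ and a point $x_0\in\partial B'\setminus\mathcal O$. Lebesgue measure on $B'$ is admissible at $x_0$, with $\delta=d$. The Claim gives $x_0\in\mathcal O$, a contradiction. Thus $\mathcal O=\Omega$.

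Under (C), apply this result first in $U$ with $E=U^-$, and then in $\Omega$ with $E=U^+$. ∎

## 5. Proof of Theorem 1(b)

It suffices to construct functions of $x=x_1$ alone. Since $T<T_*$, there is an almost Gevrey distribution $\rho_1=\chi\rho$ equal to $\rho$ on $(-\infty,T)$. Let $\ell$, the exceptional set $X$ and the measure $\nu$ be as in the definition. After adding to $\nu$ its reflection, we have $P_\nu(|\tau|)\ge1$ for $\tau\in X$ with $|\tau|$ large.

### 5.1 A Blaschke product that is small on the exceptional set

Put $\Lambda(\xi)=\int_{[1,\xi]}u^\beta d\nu(u)$. Let $\xi_j\ge1$ be the sequence, possibly finite or empty, with counting function $n(\xi)=\lfloor\Lambda(\xi)\rfloor$. Then
$$\sum_j\xi_j^{-\beta}=\beta\int_1^\infty n(\xi)\xi^{-\beta-1}d\xi\le\nu(\mathbb R),$$
and in particular $n(\xi)=o(\xi^\beta)$.

For $\tau>2$, the function $L(\tau,\cdot)$ is supported in $[\tau/2,3\tau/2]$ and has total variation at most $2\log\tau$. Since $|n-\Lambda|\le1$, integration by parts gives
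$$\sum_jL(\tau,\xi_j)\ge(\tau/2)^\beta P_\nu(\tau)-2\log\tau.\tag{13}$$

Set $k_j=(i\xi_j)^\beta$ and
$$\mathcal B(k)=\prod_j\frac{(k-k_j)(k-\bar k_j)}{(k+\bar k_j)(k+k_j)}.$$
As $\sum|k_j|^{-1}<\infty$, the product converges locally uniformly on $\operatorname{Re}k\ge0$. There $|\mathcal B|\le1$ and $\mathcal B(\bar k)=\overline{\mathcal B(k)}$. The zeros lie on the rays $\arg k=\pm\pi\beta/2$, so for real $k\to+\infty$,
$$-\log\mathcal B(k)\le C\sum_j\frac{k|k_j|}{k^2+|k_j|^2}=o(k).\tag{14}$$

Now let $k=(i\tau)^\beta$ with $\tau>2$. If $L(\tau,\xi_j)>0$, the $j$th factor has modulus at most
$$\frac{|\tau^\beta-\xi_j^\beta|}{\tau^\beta\cos(\pi\beta/2)}\le Ce^{-L(\tau,\xi_j)}.$$
There are at most $n(2\tau)=o(\tau^\beta)$ such factors. By (13) and symmetry, $|\mathcal B((i\tau)^\beta)|\le e^{-|\tau|^\beta/3}$ for $\tau\in X$ with $|\tau|$ large.

Put $\ell_1=\min(\ell,1/4)$. The function $\hat\rho_1(s)\mathcal B(s^\beta)e^{\ell_1s^\beta}$ is then bounded on the imaginary axis, and has order at most $\beta<1$ in the right half-plane. The Phragmén–Lindelöf principle gives
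$$|\hat\rho_1(s)\mathcal B(s^\beta)|\le Ce^{-\ell_1\operatorname{Re}s^\beta}\qquad(\operatorname{Re}s\ge0).\tag{15}$$

### 5.2 The source

Fix $0<\varepsilon<\ell_1$ smaller than the $x_1$-width of $\Omega$. Translate so that $\sup_\Omega x_1=\varepsilon$. Let $\varphi(x,k)$ solve
$$-\varphi''+(p+k^2)\varphi=0,\qquad\varphi(0,k)=1,\quad\varphi'(0,k)=0.$$
The usual Volterra equation gives, for $0\le x\le\varepsilon$ and $\operatorname{Re}k\ge0$,
$$|\partial_x^m\varphi(x,k)|\le C(1+|k|)^me^{x\operatorname{Re}k}\qquad(m=0,1,2).\tag{16}$$
It also gives $\varphi(\varepsilon,k)\sim\frac12e^{\varepsilon k}$ as $k\to+\infty$.

By the Paley–Wiener theorem, there is a real causal $g\in H^3(\mathbb R)$ with
$$\hat g(k)=\mathcal B(k)(1+k)^{-4}.$$
Define $w(x,\cdot)$ by applying the real, even Fourier multiplier $\omega\mapsto\varphi(x,i\omega)$ to $g(\sigma)-g(-\sigma)$. Then $w$ is real and odd in $\sigma$, and
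$$w_{\sigma\sigma}-w_{xx}+pw=0,\qquad\partial_x^mw\in L^\infty(0,\varepsilon;H^{3-m}(\mathbb R))\quad(m=0,1,2).$$
For $\sigma>0$ we have $w(0,\sigma)=g(\sigma)$ and $w_x(0,\sigma)=0$.

Set $f(x)=w_\sigma(x,0)$. This function is Lipschitz, and $f(0)=0$. The transform $W_0=\int_0^\infty e^{-k\sigma}w\,d\sigma$ solves $(k^2+A)W_0=f$. Using $k^2W_0=f+\int_0^\infty e^{-k\sigma}w_{\sigma\sigma}\,d\sigma$, we obtain
$$\|W_0\|_{H^2(0,\varepsilon)}+|k|^2\|W_0\|_{H^1(0,\varepsilon)}\le C\qquad(\operatorname{Re}k\ge1).\tag{17}$$

The function
$$W(x,k)=W_0(x,k)-\hat g(k)\varphi(x,k)$$
solves $(k^2+A)W=f$ and has zero Cauchy data at $x=0$. By (14), (17) and the asymptotics of $\varphi$, we have $|W(\varepsilon,k)|\to\infty$ as $k\to+\infty$. If $f$ vanished identically, then so would $W$. Hence $f\not\equiv0$.

### 5.3 The solution

Extend $f$ and $W$ by zero to $x<0$, and put $Y(x,s)=\hat\rho_1(s)W(x,s^\beta)$. Then $(s^\alpha+A)Y=\hat\rho_1f$. In a right half-plane, (15)–(17) give
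$$\|Y\|_{H^2}+|s|^\alpha\|Y\|_{H^1}\le C|\hat\rho_1(s)|+Ce^{-(\ell_1-\varepsilon)\operatorname{Re}s^\beta}.$$
So $Y$ is the Laplace transform of a causal distribution $y$. It solves (1) for $t<T$ and vanishes for $x<0$. If $\rho\in L^2_{\rm loc}$, the last bound and Plancherel's theorem give $y\in L^2(0,T;H^2)$ and $\partial_t^\alpha y\in L^2(0,T;H^1)$. ∎

## 6. Examples and consequences

### 6.1 Proof of Proposition 2

We have $\int_s^{2s}L(\tau,\xi)\,d\tau\le2s$, and this integral vanishes unless $\xi\ge s/2$. Hence every measurable thin set satisfies
$$|X\cap[s,2s]|\le2s\,\nu([s/2,\infty))=o(s)\qquad(s\to\infty).\tag{18}$$

**(i)** Suppose $T_*>0$. Choose $\chi\in\mathcal C$ equal to $1$ near $0$ such that $v=\chi\rho$ is almost Gevrey, with exceptional set $X$. For suitable $C\geq1$ and $N$, the function $\Phi(s)=\hat v(s)/(C(1+s)^N)$ is bounded by $1$ in the right half-plane. Poisson's inequality and (18) give, for large $s>0$,
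$$\log|\Phi(s)|\le\frac1\pi\int_{[s,2s]\setminus X}\frac{s}{s^2+\tau^2}\log|\Phi(i\tau)|\,d\tau\le-cs^\beta.$$
Also $\hat\rho_1(s)-\hat v(s)=O(e^{-c's})$. So the limsup in (i) is negative, which proves the criterion. If $\rho\sim ct^\lambda$, the criterion applies because $\hat\rho_1(s)\sim c\,\Gamma(\lambda+1)s^{-\lambda-1}$.

**(ii)** Take $\rho_1=\rho\mathbf 1_{[0,1]}$ and $t=s^{-1/(q+1)}$. Integration over $[t,2t]$ gives $\hat\rho_1(s)\ge t\exp(-3s^{q/(q+1)})$. If $q<\alpha/(2-\alpha)$, then $q/(q+1)<\beta$ and (i) applies.

Otherwise we use the classical fact that $\rho$ is Gevrey of order $1+1/q\le1/\beta$. Every $\chi\rho$ then has a bounded exceptional set, so $T_*=\infty$. After adding $\mathbf 1_{t>t_1}$, a cutoff with $\chi(t_1)\neq0$ produces a transform of modulus asymptotic to $|\chi(t_1)|/|\tau|$. Its exceptional set is not thin, by (18). Hence the critical time becomes $t_1$.

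**(iii)** With $\psi=\chi\chi_0\in\mathcal C$,
$$\widehat{\chi\rho}(i\tau)=\frac12\sum_nn^{-2}\big(\hat\psi(i(\tau-\tau_n))+\hat\psi(i(\tau+\tau_n))\big).$$
Let $\kappa$ be the exponent in (5) for $\psi$, and take $\theta\in(\beta/\kappa,1)$. The sum is $O(e^{-c|\tau|^{\theta\kappa}})$ outside
$$X=\{\tau:\ \big||\tau|-\tau_n\big|\le|\tau|^\theta\text{ for some }n\}.$$
If $\sum1/\log\tau_n<\infty$, then $X$ is thin: take $\nu=C\sum(\delta_{\tau_n}+\delta_{-\tau_n})/\log\tau_n$. So $T_*=\infty$.

Conversely, suppose $T_*>0$. Choose $\chi$ with $\int\psi>0$ and $\chi\rho$ almost Gevrey. For large $n$ we have $|\widehat{\chi\rho}(i\tau_n)|\ge cn^{-2}$, so $\tau_n$ is exceptional. For some finite $\nu$, therefore,
$$1\le P_\nu(\tau_n)\le\nu\big((\tau_n/2,3\tau_n/2)\big)\log\tau_n.$$
These intervals have bounded overlap, so $\sum1/\log\tau_n<\infty$. ∎

### 6.2 Proof of Corollary 3

The function $u$ solves (1) with $f=u_0$ and $\rho=\partial_t^\alpha\mathbf 1_{t>0}$. Here $\hat\rho(s)=s^{\alpha-1}$, and truncating $\rho$ changes this by $O(e^{-cs})$. Proposition 2(i) gives $T_*=0$, and Theorem 1(a) applies. ∎

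### 6.3 Two sharpness examples

*Dimension $d-1$ does not suffice in (I).* Take $A=-\Delta$, $f=\sin x_1$ and $y=\phi(t)\sin x_1$, where $\phi$ is the causal solution of $(\partial_t^\alpha+1)\phi=\rho$. Then $y$ vanishes on the hyperplane $x_1=0$.

*Corollary 3 fails for $1<\alpha<2$ when both initial values are unknown.* On $\mathbb R$, let
$$u_1=\frac{x_+^4}{24},\qquad u_0=-\frac{x_+^{4+1/\beta}}{\Gamma(5+1/\beta)}.$$
With $k=s^\beta$, define $v$ by
$$\hat v(x,s)=\frac1{2k}\int_0^\infty e^{-k|x-\xi|}\big(s^{-1}u_0''(\xi)+s^{-2}u_1''(\xi)\big)\,d\xi.$$
On a bounded interval $I$ we have $\|\hat v\|_{H^2(I)}\le C|s|^{-1-\alpha}$ for $\operatorname{Re}s\geq1$. Hence $v\in J^\alpha L^2(0,T;H^2(I))$, and $u=u_0+tu_1+v$ is a nonzero strong solution of
$$\partial_t^\alpha(u-u_0-tu_1)=u_{xx}.$$
For $x<0$,
$$\hat v(x,s)=\frac{e^{kx}}{2k}\big(-s^{-1}k^{-3-1/\beta}+s^{-2}k^{-3}\big)=0.$$
Thus $u$ vanishes on the half-line $x<0$ for all $t>0$. For orders above one, a unique continuation statement such as that of [8] therefore needs a restriction on the initial values if the Caputo derivative is based at $t=0$.
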